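\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecturestar}{Conjecture}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
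\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title[Indecomposability and minimality]{Indecomposable derived categories and minimality of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Kawatani and Okawa predicts that a smooth projective variety with semiorthogonally indecomposable derived category has nef canonical class. It is known in dimension at most four. We prove it in every dimension for smooth complete intersections in toric varieties, with no positivity or generality assumption on the equations. In this case indecomposability even forces the canonical class to be semiample. More precisely, we construct a semiorthogonal decomposition none of whose components contains the structure sheaf of a point of the stable canonical base locus. The results hold relatively over any smooth projective base. The conjecture for arbitrary varieties is not settled here.
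\end{abstract}

\maketitle

\section{Introduction}

Projective bundles, smooth blow-ups and standard flips all produce semiorthogonal decompositions of the bounded derived category $D(X)$ of coherent sheaves \cite{O92,BO}. These operations are the simplest steps of the minimal model program. One therefore expects that $D(X)$ decomposes whenever the program has a step to take.

\begin{conjecturestar}[{Kawatani--Okawa \cite[Conj.~1.1]{KO}}]
Let $X$ be a smooth projective variety. If $D(X)$ has no nontrivial semiorthogonal decomposition, then $K_X$ is nef.
\end{conjecturestar}

In this paper we prove a stronger statement for a class of varieties of unbounded dimension.

\begin{theoremstar}
Let $X$ be a smooth connected complete intersection of arbitrary divisors in a smooth projective toric variety. If $D(X)$ has no nontrivial semiorthogonal decomposition, then $K_X$ is semiample.
\end{theoremstar}

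This falls short of the full conjecture. Rmk.~\ref{rmk:limit} explains where the hypothesis on $X$ is used.

\subsection{Known cases}
For curves and surfaces the conjecture follows from \cite{O92}. Wu and Zhang \cite{WZ} recently proved it in dimensions three and four. For toric varieties, Kawamata \cite{Kaw} attached a semiorthogonal decomposition to every step of the minimal model program.

The difficulty in general is that an extremal contraction of a smooth variety may have a singular target, and its flip may be singular too. The bounded derived category of a singular variety is never a component of $D(X)$, so the components are not supplied by the birational geometry of $X$ itself. Kawamata's decompositions do not settle the case of complete intersections either. The equations change the canonical class, and a smooth complete intersection may become singular after a flip of the ambient space.

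\subsection{Toric complete intersections over a base}
Fix a smooth projective variety $B$ and a very ample line bundle $A$ on it. By a {\em toric complete intersection over $B$} we mean a smooth projective connected component, of the expected dimension, of a zero locus in a toric bundle over $B$; see Def.~\ref{def:tci}. The toric bundle may be a non-compact orbifold, and nothing is assumed about the other components of the zero locus. For $B$ a point, this includes the varieties of the theorem above.

\begin{mainthm}[See Thm.~\ref{thm:main} and Cor.~\ref{cor:KO}]
Let $X$ be a toric complete intersection over $B$. There are integers $m>0$, $\ell\ge 0$ and a semiorthogonal decomposition
$$D(X)=\langle \shA_1,\ldots,\shA_q\rangle$$
such that, for every closed point $x\in X$,
$$\sO_x\in\shA_k \text{ for some } k\quad\Longrightarrow\quad x\notin \Bs|\omega_X^{m}\otimes A^{\ell}|.$$
In particular, if $K_X$ is negative on a curve contracted by $X\to B$, then $D(X)$ has a nontrivial semiorthogonal decomposition.
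\end{mainthm}

Consequently the conjecture holds for all toric complete intersections over a base without rational curves, for instance over an abelian variety.

Kawatani and Okawa \cite{KO} showed that if $x\notin\Bs|\omega_X|$, then $\sO_x$ lies in a single component of {\em every} semiorthogonal decomposition. For $B$ a point, the Main theorem gives one decomposition for which the converse holds, with $\omega_X$ replaced by a power.

\subsection{Strategy of proof}
There are three steps.

\begin{enumerate}
\item[Step 1.] The Cayley trick turns the equations of $X$ into a single function $W$ on a vector bundle with a torus action. Then $D(X)$ is an orthogonal summand of a category of factorizations of $W$.
\item[Step 2.] We move the stability parameter in the direction of the canonical character, and repeat this on every wall that we cross. The ambient stacks stay smooth, whatever happens to $X$. This cuts $D(X)$ into summands of factorization categories on stacks whose canonical bundles are semiample over $B$.
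\item[Step 3.] On each piece the Serre functor is, up to shift, the twist by the ambient canonical bundle. Ambient pluricanonical sections thus give natural transformations from the identity to powers of the Serre functor. We transport them to $X$ and obtain pluricanonical sections there.
\end{enumerate}

Step 1 rests on the theorem of Isik, Shipman and Hirano \cite{Isik,Ship,Hir}. Step 2 rests on the wall-crossing theorem of Ballard, Favero and Katzarkov \cite{BFK}; see also Segal \cite{Seg} and Halpern-Leistner \cite{HL}. The idea of crossing walls recursively until only minimal phases remain was used for toric varieties in \cite{BFK} and by Kite and Segal \cite{KS}. Favero and Kelly \cite{FK} computed Serre functors of factorization categories with proper critical locus, and used them to find fractional Calabi--Yau components of toric complete intersections. The passage from natural transformations to sections in Step 3 goes back to Bondal and Orlov \cite{BO01}, and is also used in \cite{KO}.

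Since our equations are arbitrary, the critical locus of $W$ may have additional non-proper components, which can meet the relevant one after a wall. For this reason we follow orthogonal summands rather than whole categories, and prove Serre duality for summands (Prop.~\ref{prop:serre}).

\subsection{Conventions}
We work over $\CC$. Varieties are connected and functors are derived. Pullbacks of $A$ are again denoted by $A$. A subcategory is {\em $A$-stable} if it is preserved by $\otimes A^{\pm1}$, and a functor is {\em $A$-linear} if it commutes with $\otimes A$ up to isomorphism. An {\em orthogonal summand} of $\shC$ is a subcategory $\shD$ occurring in a completely orthogonal decomposition $\shC=\shD\oplus\shD'$. Components of semiorthogonal decompositions are allowed to be zero.

\section{Preliminaries}

\subsection{Semiorthogonal decompositions}
Let $X$ be smooth and projective of dimension $n$. Its Serre functor is $S_X=(-)\otimes\omega_X[n]$. If $i\colon\shA\hookrightarrow D(X)$ is a component of a semiorthogonal decomposition, then $i$ has a left adjoint $i^*$ and a right adjoint $i^!$. The category $\shA$ has a Serre functor $S_\shA$, and
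\begin{equation}\label{eq:serre-sub}
S_\shA\simeq i^!\,S_X\,i,\qquad S_\shA\, i^*\simeq i^!\,S_X;
\end{equation}
see \cite{BK}.

\begin{lemma}\label{lem:summand}
Suppose $\shC=\shD\oplus\shD'$ and $\shC=\langle\shC_1,\ldots,\shC_q\rangle$. Then
$$\shC_k=(\shC_k\cap\shD)\oplus(\shC_k\cap\shD')\quad\text{and}\quad \shD=\langle\shC_1\cap\shD,\ldots,\shC_q\cap\shD\rangle.$$
\end{lemma}

\begin{proof}
Each $\shC_k$ is an intersection of left and right orthogonals, so it is closed under direct summands. This gives the first equality, and shows that the exact projection $\shC\to\shD$ sends $\shC_k$ into $\shC_k\cap\shD$. For the second equality, apply this projection to the filtration of an object of $\shD$ with factors in the $\shC_k$.
\end{proof}

\subsection{Toric bundles}\label{sec:toric}
Let $T$ be a torus of rank $r\ge0$ with character lattice $M$. A {\em graded bundle} is a finite direct sum $V=\bigoplus_i V_i$ of nonzero vector bundles on $B$, together with {\em degrees} $a_i\in M$. We also write $\pi\colon V\to B$ for the total space. The torus acts so that linear functions on $V_i$ have degree $a_i$. Denote by $\sO(a)$ the equivariant line bundle whose invariant sections are the functions of degree $a$. Then
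\begin{equation}\label{eq:omega}
\omega_V\simeq\sO(\kappa)\otimes\pi^*(\omega_B\otimes\det V^\vee),\qquad \kappa:=-\sum_i\rank(V_i)\,a_i .
\end{equation}

For $v=(v_i)\in V$, let $\sigma(v)\subset M_\RR$ be the closed convex cone generated by the $a_i$ with $v_i\ne0$. The {\em semistable locus} of $\theta\in M_\RR$ is the open set
$$V^\theta:=\{v\in V\mid \theta\in\sigma(v)\}.$$
We call $\theta$ {\em generic} if it lies in no proper linear subspace of $M_\RR$ spanned by some of the degrees. In that case $V^\theta$ is unchanged by small perturbations of $\theta$. Moreover $[V^\theta/T]$ is a smooth Deligne--Mumford stack, proper over $\Spec_B(\Sym V^\vee)^T$. This is local on $B$, where it is the usual geometric invariant theory of a torus representation; see \cite[Ch.~14]{CLS}.

\begin{definition}\label{def:tci}
Let $U$ be a graded bundle and let $\theta$ be generic. Let $N_1,\ldots,N_c$ be vector bundles on $B$, let $d_1,\ldots,d_c\in M$, and let $f$ be a $T$-invariant section over $U$ of $\bigoplus_j\pi^*N_j\otimes\sO(d_j)$. A smooth projective variety $X\to B$ is a {\em toric complete intersection over $B$} if, for some such data, $X$ is isomorphic over $B$ to a connected component of the scheme-theoretic zero locus of $f$ in $[U^\theta/T]$, and
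$$\dim X=\dim U-r-\sum_j\rank N_j.$$
\end{definition}

If $B$ is a point, the Cox construction \cite[Ch.~5]{CLS} shows that every smooth connected complete intersection in a smooth projective toric variety is of this form. Here $\theta$ is a general ample class, and $f$ is the tuple of equations in Cox coordinates.

\subsection{Factorizations}
Put $G=T\times\Gm$, and let $\chi\colon G\to\Gm$ be the projection. Let $\Omega$ be a smooth quasi-projective $G$-variety, and let $W$ be a function on $\Omega$ of degree $\chi$. A {\em factorization} $E$ of $W$ is a diagram
$$E_{-1}\to E_0\to E_{-1}\otimes\chi$$
of $G$-equivariant coherent sheaves in which both composites are multiplication by $W$. We write $\MF(\Omega)$ for the idempotent completion of the absolute derived category of factorizations. We use the following standard facts; see \cite{Ship,EP,BFK14}.

\begin{enumerate}
\item The functor $[2]$ is isomorphic to $\otimes\chi$. Every factorization is isomorphic in $\MF(\Omega)$ to one with locally free components.
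\item For locally free $E$ and $F$, the sheaves of homomorphisms form an unbounded complex $\sHom(E,F)$ of equivariant vector bundles. Its termwise dual is $\sHom(F,E)$, and
\begin{equation}\label{eq:hom}
\Hom(E,F[k])=\mathbb{H}^k(\Omega,\sHom(E,F))^G.
\end{equation}
\item The complex $\sHom(E,F)$ is acyclic outside the critical locus $\Crit(W)$.
\end{enumerate}

\begin{lemma}\label{lem:open}
Let $\Omega'\subset\Omega$ be an invariant open subset such that $\Crit(W)\cap\Omega'$ is closed in $\Omega$. Then restriction identifies an orthogonal summand of $\MF(\Omega)$ with $\MF(\Omega')$.
\end{lemma}

\begin{proof}
Put $\Omega''=\Omega\setminus(\Crit(W)\cap\Omega')$. Then $\Omega=\Omega'\cup\Omega''$, and $\Omega'\cap\Omega''$ contains no critical point. By \eqref{eq:hom} and the Mayer--Vietoris sequence, the restriction
$$\MF(\Omega)\to\MF(\Omega')\oplus\MF(\Omega'')$$
is fully faithful. Its image is closed under summands, since the source is idempotent complete. Every factorization on an invariant open subset extends to $\Omega$, because its direct image is the union of its coherent subfactorizations. Hence the restriction is an equivalence.
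\end{proof}

\begin{theorem}[Cayley trick {\cite{Isik,Ship}, \cite[\S4]{Hir}}]\label{thm:cayley}
Let $Y$ be a smooth quasi-projective $T$-variety. Let $f$ be an invariant regular section of an equivariant vector bundle $N$, with zero scheme $Z(f)$. Let $\Gm$ scale the fibers of the total space of $N^\vee$, and put $W(y,p)=\langle p,f(y)\rangle$. Then pullback to $N^\vee|_{Z(f)}$, followed by pushforward, gives an equivalence
$$D([Z(f)/T])\simeq\MF(N^\vee).$$
\end{theorem}

\subsection{Wall-crossing}
We need the following case of the theorem of Ballard, Favero and Katzarkov.

\begin{theorem}[{\cite[Thm.~3.5.2]{BFK}}]\label{thm:wall}
Let $\Omega$ and $W$ be as above. Let $\lambda\colon\Gm\to T$ be a primitive cocharacter whose fixed locus $Z\subset\Omega$ is nonempty and connected. Assume that the two sets of points which converge to $Z$ under $\lambda$, respectively $\lambda^{-1}$, are closed. Call them $S_+$ and $S_-$, where along $Z$ the set $S_+$ is cut out by functions of positive $\lambda$-degree and $S_-$ by functions of negative $\lambda$-degree. Assume that the sum $\eta$ of the $\lambda$-degrees of the conormal bundle of $Z$ is positive.

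Then $\MF(\Omega\setminus S_+)$ has a semiorthogonal decomposition consisting of one copy of $\MF(\Omega\setminus S_-)$ and $\eta$ copies of $\MF(Z)$. Here $\MF(Z)$ is formed with the function $W|_Z$ and the group $G/\lambda(\Gm)$.
\end{theorem}

In \cite{BFK} the last $\eta$ components are the categories of $G$-equivariant factorizations on $Z$ of a fixed $\lambda$-weight. Since $\lambda$ is primitive, twisting by a character identifies each of them with $\MF(Z)$. Semiorthogonal decompositions pass to idempotent completions.

The embeddings in Thm.~\ref{thm:wall} are built from restrictions, pullbacks, pushforwards and conditions on $\lambda$-weights along $Z$. So they are $A$-linear when $\Omega$ has a $G$-invariant morphism to $B$. The same holds for Lem.~\ref{lem:open} and Thm.~\ref{thm:cayley}.

\section{Minimal Landau--Ginzburg models}

\subsection{Models}

\begin{definition}
A {\em model} over $B$ is a quadruple $(T,V,\theta,W)$ of the following kind. The bundle $V=\bigoplus V_i$ is graded for the torus $T$. The action is extended to $G=T\times\Gm$, with $\Gm$ acting on each $V_i$ by a character. The parameter $\theta$ is generic, and $W$ is a function on $V$ of degree $\chi$. The {\em category} of the model is $\MF(V^\theta)$.

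The model is {\em minimal} if $\kappa\in\sigma(v)$ for every $v\in V^\theta$, where $\kappa$ is as in \eqref{eq:omega}.
\end{definition}

\begin{proposition}\label{prop:start}
If $X$ is a toric complete intersection over $B$, then $D(X)$ is $A$-linearly equivalent to an $A$-stable orthogonal summand of the category of a model.
\end{proposition}

\begin{proof}
Use the notation of Def.~\ref{def:tci}. Put $V=U\oplus\bigoplus_jN_j^\vee$, where $N_j^\vee$ has degree $-d_j$. Let $\Gm$ act trivially on $U$ and scale the $N_j^\vee$, and put $W(u,p)=\langle p,f(u)\rangle$. After a small perturbation, which does not change $U^\theta$, the parameter $\theta$ is generic for $V$.

Let $\widetilde X\subset U^\theta$ be the preimage of $X$. Let $Y\subset U^\theta$ be the complement of the other connected components of the zero locus. Put $\Omega'=Y\times_B\bigoplus_jN_j^\vee$. This is an open subset of $V^\theta$, since $\sigma(u)\subset\sigma(u,p)$.

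The zero scheme $\widetilde X$ is smooth of the expected dimension, so the derivative of $f$ is surjective along it. Hence
$$\Crit(W)\cap\Omega'=\widetilde X\times\{0\}.$$
This set is closed in $V^\theta$, because its quotient $X$ is proper and $[V^\theta/T]$ is separated. By Lem.~\ref{lem:open}, $\MF(\Omega')$ is an orthogonal summand of $\MF(V^\theta)$. By Thm.~\ref{thm:cayley} it is equivalent to $D(X)$.
\end{proof}

\subsection{Decomposition into minimal models}

\begin{proposition}\label{prop:mmp}
The category of any model has a finite semiorthogonal decomposition whose components are $A$-stable and $A$-linearly equivalent to categories of minimal models.
\end{proposition}

\begin{proof}
We use induction on the rank $r$ of $T$. For $r=0$ every model is minimal. If the degrees do not span $M_\RR$, then $V^\theta=\emptyset$ and there is nothing to prove. So assume that $r>0$ and that the degrees span $M_\RR$. Call a hyperplane spanned by degrees a {\em wall}. The semistable locus is constant on each connected component of the complement of the walls.

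\medskip\noindent{\em Step $1$. The path.}
Perturb $\theta$ so that it lies in none of the proper subspaces $(H\cap H')+\RR\kappa$, where $H\neq H'$ are walls. Consider the ray
$$\theta_s=\theta+s\kappa,\qquad s\ge0.$$
It starts outside the walls, so it meets each wall at most once, and transversally. By the choice of $\theta$ it never meets two walls at the same point.

For large $s$ the set $V^{\theta_s}$ is independent of $s$. If $v$ belongs to it, then $\kappa+\theta/s\in\sigma(v)$ for all large $s$, and hence $\kappa\in\sigma(v)$. So the model at the end of the ray is minimal. It remains to describe each crossing.

\medskip\noindent{\em Step $2$. The geometry of a crossing.}
Suppose that the ray crosses the wall $H$ at the point $\xi$. Let $\xi'$ and $\xi''$ be points of the ray just before and just after $\xi$. Let $\lambda$ be the primitive cocharacter which vanishes on $H$ and satisfies
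$$\eta:=-\langle\lambda,\kappa\rangle=\sum_i\rank(V_i)\,\langle\lambda,a_i\rangle>0.$$
Then $\langle\lambda,\xi'\rangle>0>\langle\lambda,\xi''\rangle$. Write $V=V_+\oplus V_0\oplus V_-$ according to the sign of $\langle\lambda,a_i\rangle$, and put $\Omega=V^\xi$. The cones $\sigma(v)$ are closed, so $V^{\xi'}$ and $V^{\xi''}$ are contained in $\Omega$.

A subspace of codimension at least two spanned by degrees lies in two different walls. Therefore the only subspaces spanned by degrees which contain $\xi$ are $H$ and $M_\RR$. Let $v\in\Omega$, and apply this to the spans of the faces of $\sigma(v)$ containing $\xi$. We find that near $\xi$ the cone $\sigma(v)$ coincides with $M_\RR$, with $H$, or with a half-space bounded by $H$. By convexity, in each case $\sigma(v)$ contains $\xi'$ if and only if it has a generator on which $\lambda$ is positive. The analogous statement holds for $\xi''$. Thus
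\begin{align*}
V^{\xi'}&=\Omega\setminus S_+, & S_+&:=\{v\in\Omega\mid v_+=0\},\\
V^{\xi''}&=\Omega\setminus S_-, & S_-&:=\{v\in\Omega\mid v_-=0\}.
\end{align*}
The fixed locus of $\lambda$ in $\Omega$ is $Z=(V_0)^\xi$, which is empty or connected. If $v_+=0$ or $v_-=0$, then $\sigma(v)\cap H=\sigma(v_0)$. It follows that
$$S_+=Z\times_BV_-,\qquad S_-=Z\times_BV_+.$$
So the closed sets $S_\pm$ are those of Thm.~\ref{thm:wall}, and $\eta$ is the number occurring there.

\medskip\noindent{\em Step $3$. The categories.}
If $Z=\emptyset$, then $V^{\xi'}=V^{\xi''}$. Otherwise Thm.~\ref{thm:wall} decomposes $\MF(V^{\xi'})$ into $\MF(V^{\xi''})$ and $\eta$ copies of $\MF(Z)$. The torus $T/\lambda(\Gm)$ has character lattice $M\cap H$. By Step 2, $\xi$ is generic for its graded bundle $V_0$. Hence $\MF(Z)$ is the category of the model
$$(T/\lambda(\Gm),\,V_0,\,\xi,\,W|_{V_0}),$$
to which the induction hypothesis applies. There are finitely many crossings, so the proposition follows.
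\end{proof}

\subsection{Pluricanonical sections on a minimal model}
An invariant section $g$ of an equivariant line bundle $L$ defines a natural transformation $g_E\colon E\to E\otimes L$ on $\MF(V^\theta)$. We say that $g$ is {\em nilpotent on $E$} if $g^k\colon E\to E\otimes L^k$ is zero for some $k>0$.

\begin{proposition}\label{prop:sections}
For a minimal model there are integers $m>0$, $\ell\geq0$ and $e_1,\ldots,e_b$, and $G$-invariant sections $g_j$ of the line bundles
$$L_j=\omega_V^{m}\otimes A^\ell\otimes\chi^{e_j},\qquad j=1,\ldots,b,$$
with the following property. If every $g_j$ is nilpotent on $E\in\MF(V^\theta)$, then $E=0$.
\end{proposition}

\begin{proof}
We first find such sections without a common zero on $V^\theta$. Let $v\in V^\theta$. By minimality, $m\kappa=\sum m_ia_i$ for integers $m>0$ and $m_i\ge0$, with $m_i=0$ whenever $v_i=0$. For large $k$, the bundles $V_i^\vee\otimes A^k$ and $(\omega_B\otimes\det V^\vee)^m\otimes A^k$ are globally generated. For each $i$ with $m_i>0$, choose a section $z_i$ of $V_i^\vee\otimes A^k$ with $z_i(v_i)\neq0$. Choose also a section $z$ of the last bundle which does not vanish at $\pi(v)$. By \eqref{eq:omega}, the product $z\prod z_i^{m_i}$ is an invariant section of $\omega_V^m\otimes A^\ell\otimes\chi^e$ for some $\ell$ and $e$. It does not vanish at $v$.

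Finitely many of these sections have no common zero. Taking powers, we make $m$ the same for all of them. Multiplying by bases of sections of suitable powers of $A$, we make $\ell$ the same as well.

Let $K_j=[\sO\to L_j]$ be the two-term complex defined by $g_j$. Then $F\otimes K_j$ is a cone of $(g_j)_F$. Suppose that $F\neq0$ and that all the $g$'s are nilpotent on $F$. Then $(g_j)_F$ is not an isomorphism, for otherwise all its powers would be isomorphisms. So $F\otimes K_j\ne0$. If a section is nilpotent on two terms of an exact triangle, it is nilpotent on the third. So all the $g$'s are nilpotent on $F\otimes K_j$.

Starting from a nonzero $E$ on which all the $g$'s are nilpotent, we obtain
$$E\otimes K_1\otimes\cdots\otimes K_b\neq0.$$
But $K_1\otimes\cdots\otimes K_b$ is a bounded exact complex of vector bundles, as the $g_j$ have no common zero. Tensoring with it is the zero functor on $\MF(V^\theta)$, a contradiction.
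\end{proof}

\subsection{Serre duality for summands}
The category of a model may have infinite-dimensional spaces of morphisms. We compute the Serre functor on a summand where they are finite-dimensional. For a model with proper critical locus, the formula is that of \cite{FK}.

\begin{proposition}\label{prop:serre}
Let $\shA$ be an $A$-stable orthogonal summand of the category of a model. Assume that $\bigoplus_k\Hom(E,F[k])$ is finite-dimensional for all $E,F\in\shA$. Put $\nu=\dim V-r$. Then $(-)\otimes\omega_V[\nu]$ preserves $\shA$, and there are natural isomorphisms
\begin{equation}\label{eq:duality}
\Hom(E,F)^\vee\simeq\Hom(F,E\otimes\omega_V[\nu]),\qquad E\in\shA,\quad F\in\MF(V^\theta).
\end{equation}
\end{proposition}

\begin{proof}
For an object $E$ of the idempotent completion, $E\oplus E[1]$ is represented by a factorization. A natural isomorphism \eqref{eq:duality} passes to summands. So we may assume that $E$ and $F$ are locally free factorizations. Put $\shX=[V^\theta/T]$.

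\medskip\noindent{\em Step $1$. The cohomology of $\sHom(E,F)$ has proper support in $\shX$.}
Consider the quasi-coherent complex
$$\shH=\big(\pi_*\,\sHom(E,E)\big)^G$$
on $B$, where the pushforward is taken from $V^\theta$. By \eqref{eq:hom}, the hypercohomology of $\shH\otimes A^k$ is $\Hom^\bullet(E,E\otimes A^k)$. It is finite-dimensional for every $k\in\ZZ$. Finitely many powers of $A$ generate $D(B)$, and $B$ is smooth and projective. Therefore $\shH$ is a perfect complex \cite[Lem.~2.8]{TV}.

Let $B_0\subset B$ be an affine open subset, and put $R=\Gamma(B_0,\Sym V^\vee)^T$, graded by the action of $\Gm$. Since $[2]\simeq\otimes\chi$, multiplication by functions gives a homomorphism of graded $\sO(B_0)$-algebras
$$R\to\bigoplus_k\Hom\big(E|_{B_0},E|_{B_0}[2k]\big)=\bigoplus_k\mathbb{H}^{2k}(B_0,\shH).$$
Let $J$ be its kernel. The target is a finite $\sO(B_0)$-module, so $R/J$ is finite over $\sO(B_0)$. A homogeneous element of $J$ acts on $E$ by a locally null-homotopic map. So $E$ is locally contractible outside the zero locus of $J$, and $\sHom(E,F)$ is acyclic there.

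The stack $\shX|_{B_0}$ is proper over $\Spec R$. Hence the zero locus of $J$ in it is proper over $B_0$. The support in question is thus proper over $B$, and so over $\CC$.

\medskip\noindent{\em Step $2$. Duality.}
We compactify $\shX$. Grade $V\oplus\sO_B$ by $M\oplus\ZZ$, giving $V_i$ the degree $(a_i,1)$ and $\sO_B$ the degree $(0,1)$. For large general $t$, the parameter $(\theta,t)$ is generic. The resulting smooth Deligne--Mumford stack $\overline{\shX}$ is proper, because the algebra of invariants is $\sO_B$. For large $t$, the open substack where the last coordinate is nonzero is $\shX$. The action of $\Gm$ extends to $\overline{\shX}$.

By Step 1, the complex $\sHom(E,F)$ extends by zero to a complex with coherent cohomology on $\overline{\shX}$. The stack $\shX$ has dimension $\nu$ and canonical bundle $\omega_V$. Serre duality on $\overline{\shX}$ (see \cite{Nir}) therefore gives a natural $\Gm$-invariant perfect pairing
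$$\mathbb{H}^0\big(\shX,\sHom(E,F)\big)\times\mathbb{H}^\nu\big(\shX,\sHom(F,E)\otimes\omega_V\big)\to\CC.$$
The complexes are unbounded, but this is harmless. Global sections and dualization have finite cohomological amplitude on a smooth Deligne--Mumford stack of finite type over $\CC$. So the termwise dual computes the derived dual, and both groups depend only on a bounded truncation. Taking $\Gm$-invariants and using \eqref{eq:hom}, we get \eqref{eq:duality}.

Finally write $\MF(V^\theta)=\shA\oplus\shA'$. For $E\in\shA$ and $F\in\shA'$ the left side of \eqref{eq:duality} vanishes. So $E\otimes\omega_V[\nu]$ has no summand in $\shA'$, and it lies in $\shA$.
\end{proof}

\section{Main results}

\subsection{A decomposition which detects the base locus}

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ be a toric complete intersection over $B$. There are integers $m>0$, $\ell\ge0$ and a semiorthogonal decomposition
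$$D(X)=\langle\shA_1,\ldots,\shA_q\rangle$$
into $A$-stable subcategories with the following property. If $x\in X$ is a closed point and $\sO_x\in\shA_k$ for some $k$, then $\omega_X^m\otimes A^\ell$ has a section which does not vanish at $x$.
\end{theorem}

\begin{proof}
Put $n=\dim X$.

\medskip\noindent{\em Step $1$. The decomposition.}
By Prop.~\ref{prop:start}, we may regard $D(X)$ as an $A$-stable orthogonal summand of the category $\shC$ of a model. By Prop.~\ref{prop:mmp}, we have $\shC=\langle\shC_1,\ldots,\shC_q\rangle$, where each $\shC_k$ is the category of a minimal model. Put $\shA_k=\shC_k\cap D(X)$. By Lem.~\ref{lem:summand}, these subcategories form a semiorthogonal decomposition of $D(X)$, and $\shA_k$ is an $A$-stable orthogonal summand of $\shC_k$.

It suffices to find $m$ and $\ell$ for each $k$ separately. Indeed, we can then pass to a common multiple of the $m$'s and increase $\ell$, since $A$ is globally generated. So fix one component $i\colon\shA\hookrightarrow D(X)$ and its minimal model $(T,V,\theta,W)$. Take $m$, $\ell$, $L_j$ and $g_j$ from Prop.~\ref{prop:sections}.

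The spaces of morphisms in $\shA$ are finite-dimensional, so Prop.~\ref{prop:serre} applies. By uniqueness of Serre functors, $S_\shA\simeq(-)\otimes\omega_V[\nu]$. Therefore $\otimes L_j$ restricts to the functor
\begin{equation}\label{eq:Phi}
\Phi_j\simeq S_\shA^m(-)\otimes A^\ell\,[2e_j-m\nu]
\end{equation}
on $\shA$, and $g_j$ defines a natural transformation $\id_\shA\to\Phi_j$.

\medskip\noindent{\em Step $2$. Some $g_j$ is invertible on $\sO_x$.}
Suppose that $\sO_x\in\shA$. Then $S_X\sO_x\simeq\sO_x[n]$ lies in $\shA$, so $S_\shA\sO_x\simeq\sO_x[n]$ by \eqref{eq:serre-sub}. Hence
$$\Phi_j(\sO_x)\simeq\sO_x[s_j],\qquad s_j:=mn+2e_j-m\nu.$$
The $k$-th power of $g_j$ on $\sO_x$ is an element of $\Ext^{ks_j}(\sO_x,\sO_x)$. If $s_j\ne0$, this group vanishes for large $k$.

By Prop.~\ref{prop:sections}, some $g_j$ is not nilpotent on $\sO_x$. For this $j$ we must have $s_j=0$. Then $g_j$ acts on $\sO_x$ by a nonzero element of $\End(\sO_x)=\CC$, that is, by an isomorphism. Fix this $j$. The shift in \eqref{eq:Phi} is now $[-mn]$.

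\medskip\noindent{\em Step $3$. Transport to $X$.}
By \eqref{eq:serre-sub} and $i^*i\simeq\id$, we have
$$i\,S_\shA^m\,i^*\simeq(i\,S_\shA\,i^*)^m\simeq(i\,i^!\,S_X)^m.$$
Applying the counit $i\,i^!\to\id$ in each of the $m$ factors gives a natural transformation $i\,S_\shA^m\,i^*\to S_X^m$. Together with the unit $\id\to i\,i^*$, it yields
$$\tau\colon\ \id\longrightarrow i\,i^*\xrightarrow{\ g_j\ }i\,\Phi_j\,i^*\longrightarrow S_X^m(-)\otimes A^\ell[-mn]\simeq(-)\otimes L,$$
where $L=\omega_X^m\otimes A^\ell$.

The unit and the counit are isomorphisms on objects of $\shA$, and all the objects $S_X^k\sO_x$ lie in $\shA$. So the first and last arrows are isomorphisms on $\sO_x$. By Step 2, the middle one is too. Thus $\tau_{\sO_x}$ is an isomorphism.

Let $\rho\colon\sO_X\to\sO_x$ be the evaluation map. Naturality of $\tau$ gives
$$(\rho\otimes L)\circ\tau_{\sO_X}=\tau_{\sO_x}\circ\rho\ne0.$$
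So $\tau_{\sO_X}\in H^0(X,L)$ does not vanish at $x$.
\end{proof}

\subsection{The conjecture of Kawatani and Okawa}

\begin{corollary}\label{cor:KO}
Let $X$ be a toric complete intersection over $B$, and assume that $D(X)$ has no nontrivial semiorthogonal decomposition.
\begin{enumerate}
\item The divisor $K_X$ is semiample over $B$.
\item If $B$ is a point, then $K_X$ is semiample. In particular it is nef, and $X$ has nonnegative Kodaira dimension.
\item If $B$ contains no rational curve, then $K_X$ is nef.
\end{enumerate}
\end{corollary}

\begin{proof}
Exactly one component in Thm.~\ref{thm:main} is nonzero, and it contains every $\sO_x$. So $\omega_X^m\otimes A^\ell$ is globally generated. This proves (1) and (2). In (3), every rational curve $C\subset X$ is contracted by $X\to B$, so $K_X\cdot C\ge0$. By Mori's cone theorem \cite{Mori}, $K_X$ is nef.
\end{proof}

\begin{remark}\label{rmk:limit}
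Every smooth projective variety is a zero locus in a projective space, but in general not one of the expected dimension. The dimension condition of Def.~\ref{def:tci} is used in Prop.~\ref{prop:start}. Without it, the Cayley trick describes the derived zero locus, whose category and canonical bundle differ from those of $X$.

The condition is a real restriction. For $B$ a point it forces the Chern character of $T_X$ to be a polynomial in divisor classes. For varieties of dimension at least five outside the class treated here, the conjecture remains open in general.
\end{remark}

\end{document}
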